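\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[A short proof of blow-up in the Obukhov model]{A short proof of finite-time blow-up in the Obukhov model with super-exponential frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Palasek proved that the Obukhov shell model of the 3D Navier--Stokes equations, with super-exponentially spaced frequencies, can blow up from smooth data under a smooth force. We give a short proof that runs forward in time and uses only finite systems of ODEs. An explicit pulse seeds one new mode at a time, and the energy balance of two adjacent modes shows that the new mode takes over. No barriers or compactness arguments are needed. We also reprove Palasek's inviscid, unforced theorem from one weighted energy estimate. In each case a single solution blows up at every positive regularity.
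\end{abstract}

\maketitle

\section{Introduction}

A smooth solution of the three-dimensional Navier--Stokes equations
\[
\partial_tu-\nu\Delta u+u\cdot\nabla u+\nabla p=f,\qquad \operatorname{div}u=0,
\]
can become singular only if the nonlinearity excites small scales faster than the viscosity damps them. A construction of such a singularity with a smooth force was recently announced in~\cite{OpenAI}; see also~\cite{LR}. Those arguments, which we do not use, run to more than a hundred pages. This note concerns a model in which viscous blow-up can be verified completely in about a page.

\subsection{Shell models and blow-up}

A shell model keeps one real amplitude for each frequency $N_k$ in an increasing sequence; see the survey~\cite{CDF}. The following results are the closest to ours.

\begin{description}
\item[Obukhov model, geometric frequencies~\cite{Ob}] Kiselev and Zlato\v s~\cite{KZ} proved global regularity for the inviscid model with subcritical data, and Dai and Yang~\cite{DY} reached the critical Sobolev space. Below that space, Cheskidov, Dai and Palasek~\cite{CDP} obtained inviscid blow-up from a Lyapunov function for the time-reversed system.

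\item[Models with other interactions] Tao~\cite{Tao} designed a viscous model that blows up through a sequence of abrupt transfers of energy from one scale to the next. An unforced viscous blow-up for the Obukhov model with a small Desnyansky--Novikov term added is stated in~\cite{CDP}, with the proof deferred to a companion paper.

\item[Obukhov model, super-exponential frequencies~\cite{Pal}] Palasek introduced this variant and proved blow-up from smooth data, with a smooth force in the viscous case and with no force in the inviscid case. He solves Galerkin systems backward from a singular profile, traps them between recursively defined upper and lower barriers, and passes to a limit. The force is defined in terms of the solution, and its smoothness is obtained by repeatedly differentiating the system.
\end{description}

Our aim is to give simpler proofs of the two theorems of~\cite{Pal}. We know of no earlier proofs other than the original ones.

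\subsection{The model and the main theorems}

Fix $\nu\geq0$, $\alpha\geq1$, $N_0>1$ and $b>1$, and set $N_k=N_0^{b^k}$ for every integer $k$. The model is
\begin{equation}\label{model}
X_k'=-\nu N_k^2X_k+N_{k-1}^\alpha X_{k-1}X_k-N_k^\alpha X_{k+1}^2+f_k,\qquad k\geq0,
\end{equation}
with $X_{-1}\equiv0$. Here $X_k$ stands for the $L^2$ size of the velocity at frequency $N_k$, and $\alpha$ measures intermittency. We use the functional setting of~\cite{Pal}.

\begin{define}
The space $\mathcal C^s$ consists of the real sequences with
\[
\|X\|_s:=\sup_{k\geq0}N_k^s|X_k|<\infty,
\]
and $\mathcal C^\infty:=\bigcap_{s>0}\mathcal C^s$. A sequence is \emph{positive} if all its entries are strictly positive.
\end{define}

\begin{define}
A solution of \eqref{model} is \emph{smooth} if it is continuous in time with values in every $\mathcal C^s$. Given $X^0\in\mathcal C^\infty$ and $f\in C_t^\infty([0,\infty);\mathcal C^\infty)$, let $T_*$ be the maximal lifespan of the smooth solution with $X(0)=X^0$. \emph{Finite-time blow-up} means that $T_*<\infty$.
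\end{define}

The main result contains \cite[Theorem~1.3]{Pal}.

\begin{thm}[Viscous blow-up]\label{viscous}
Let $\nu>0$, $\alpha>2$, $N_0>1$ and $1<b<\alpha/2$. For every $X^0\in\mathcal C^\infty$, and in particular for the positive data $X^0_k=e^{-N_k}$, there is a force $f\in C_t^\infty([0,\infty);\mathcal C^\infty)$ such that $T_*<\infty$ and
\begin{equation}\label{blowup}
\lim_{t\uparrow T_*}\|X(t)\|_s=\infty\qquad\text{for every }s>0.
\end{equation}
The force vanishes for $t\geq T_*$, so $\|f(t)\|_s\to0$ as $t\to T_*$ for every $s>0$.
\end{thm}

Its inviscid companion contains \cite[Theorem~1.8]{Pal}.

\begin{thm}[Inviscid blow-up]\label{inviscid}
Let $\nu=0$, $f=0$, $\alpha\geq1$, $N_0>1$ and $b>1$. There is a positive $X^0\in\mathcal C^\infty$ for which $T_*=1$ and \eqref{blowup} holds.
\end{thm}

\begin{remark}
The ranges of $\nu$, $\alpha$ and $b$ are those of~\cite{Pal}; the conditions on $b$ appear in \S3.1 of that paper. There, the exponent $s$ is fixed first, and then a large $N_0$ and particular data are chosen. Here $N_0$ is arbitrary, one solution serves for all $s>0$, and in the viscous case the data are arbitrary too.
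\end{remark}

\subsection{Ideas of the proofs}

In both proofs each mode amplifies the next one exponentially, through the term $N_k^\alpha X_kX_{k+1}$. This is the mechanism of~\cite{Pal}. The difference lies in the treatment of the feedback $-N_k^\alpha X_{k+1}^2$. Much of the work in~\cite{Pal} goes into showing that this term is small. We never need it to be small, because in an energy balance it cancels against the amplifying term, or combines with it to give a good sign.

\subsubsection{Inviscid case}
We keep Palasek's idea of solving truncated systems backward from a singular profile. In reversed time, positive solutions stay positive and send energy toward low frequencies, as is also used in~\cite{CDP}. We measure the resulting gain of regularity by an energy whose weights grow in time, in the manner of the parabolic smoothing estimate of Foias and Temam~\cite{FT}. This one estimate replaces the barriers.

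\subsubsection{Viscous case}
An empty tail of modes stays empty until the force touches it, so we may choose when each mode enters the dynamics. Suppose that $X_k$ is the highest nonzero mode and has size about one. We give $X_{k+1}$ a seed of size $N_k^{-k}$. The pair $(X_k,X_{k+1})$ loses energy at rate $O(N_{k+1}^2+N_{k-1}^\alpha)$, while the seed grows at rate about $N_k^\alpha$. When $1<b<\alpha/2$, the second rate exceeds the first by a power of $N_k$. The seed therefore absorbs nearly all the energy of the pair before much is lost. We then seed the next mode.

Using a force to switch on small layers one after another, each amplified by its predecessors, is the strategy of C\'ordoba and Mart\'inez-Zoroa~\cite{CM}; see~\cite{CFM} for an exposition. Induction over nearly complete energy transfers is the scheme of Tao~\cite{Tao}, who calls the two-mode interaction used here an amplifier gate. The picture of a seed followed by a two-mode transfer is described in~\cite[\S1.2]{CDP}, where an additional nonlinear term supplies the seed. Hitting times and partial energy balances also appear in the regularity proofs of~\cite{KZ,DY}. Our contribution is to show that, for \eqref{model}, these ideas reduce the theorem to the elementary Proposition~\ref{transfer}.

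\medskip
\noindent\textbf{Plan of the paper:} In \S\ref{properties} we record three basic properties of the model. The theorems are proved in \S\ref{inviscid_sec} and \S\ref{viscous_sec}, which are independent of each other. In \S\ref{scope} we comment on the scope of the method.

\section{Properties of the shell model}\label{properties}

\emph{Uniqueness.} Write \eqref{model} as $X'=F(X)+f$, where
\[
F(X)_k=-\nu N_k^2X_k+B(X,X)_k,\qquad
B(X,Z)_k=N_{k-1}^\alpha X_{k-1}Z_k-N_k^\alpha X_{k+1}Z_{k+1}.
\]
Since $N_k$ increases, $\|B(X,Z)\|_s\leq2\|X\|_\alpha\|Z\|_s$ for all $s\geq0$. Hence $F$ maps $C_t^\infty(I;\mathcal C^\infty)$ into itself for any interval $I$. The same bound with $s=\alpha$, together with Duhamel's formula and Gr\"onwall's inequality, shows that smooth solutions are unique. Thus if a smooth solution on $[0,T)$ is unbounded in some $\mathcal C^s$, then $T_*=T$.

\smallskip
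\emph{Finitely many modes.} Suppose that the data and the force vanish in all modes above $K$. Solving the equations for $X_0,\dots,X_K$ with $X_{K+1}=0$, and extending by zero, gives an exact solution of \eqref{model}. For this solution the sum $\sum_kX_kB(X,X)_k$ telescopes to zero. Therefore $\frac12\frac d{dt}\|X\|_{\ell^2}^2\leq\|f\|_{\ell^2}\|X\|_{\ell^2}$, and
\begin{equation}\label{energy}
\|X(t)\|_{\ell^2}\leq\|X(0)\|_{\ell^2}+\int_0^t\|f(r)\|_{\ell^2}\,dr.
\end{equation}
In particular, the solution exists for all $t\geq0$.

\smallskip
\emph{Separation of scales.} We have $N_{k+1}=N_k^b$ and $\log N_k=b^k\log N_0$. It follows that, for every $c>0$,
\begin{equation}\label{growth}
2^k=o(N_k^c)\quad\text{and}\quad k\log N_k=o(N_k^c)\qquad\text{as }k\to\infty.
\end{equation}

\section{Proofs of the blow-up theorems}

\subsection{Inviscid blow-up}\label{inviscid_sec}

For $K\geq1$, consider the truncated, time-reversed system
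\begin{equation}\label{reversed}
Y_k'=-N_{k-1}^\alpha Y_{k-1}Y_k+N_k^\alpha Y_{k+1}^2,\qquad Y_k(0)=2^{-k-1},\qquad 0\leq k\leq K,
\end{equation}
with $Y_{-1}=Y_{K+1}=0$. It conserves $\sum_kY_k^2<1$, so the solution is global and $|Y_k|\leq1$. Since the last term of the equation is nonnegative, an integrating factor gives
\begin{equation}\label{lower}
2^{-k-1}\exp(-N_{k-1}^\alpha t)\leq Y_k(t)\leq1\qquad(t\geq0).
\end{equation}
Set $h_k=N_{k-2}^{-\alpha}$. This sequence decreases to zero.

\begin{proposition}\label{smoothing}
For every $\sigma>0$ there is $C_\sigma$, independent of $K$, such that $N_k^\sigma Y_k(t)\leq C_\sigma$ whenever $0\leq k\leq K$ and $h_k\leq t\leq1$.
\end{proposition}

\begin{proof}
Define
\[
W(t)=\sum_{k=0}^Kw_k(t)Y_k(t)^2,\qquad w_k(t)=2^kN_k^{2\sigma\min\{1,\,t/h_k\}}.
\]
Then $W$ is continuous and piecewise smooth, $W(0)\leq1$, and $w_k\geq2w_{k-1}$. By \eqref{reversed} and positivity, away from the times $h_k$,
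\begin{align*}
W'&=\sum_{k=0}^Kw_k'Y_k^2-2\sum_{k=1}^K(w_k-w_{k-1})N_{k-1}^\alpha Y_{k-1}Y_k^2\\
&\leq\sum_{k=0}^K\Big(\frac{w_k'}{w_k}-N_{k-1}^\alpha Y_{k-1}\Big)w_kY_k^2.
\end{align*}
For $t>h_k$, the $k$th bracket is nonpositive because $w_k'=0$. For $t<h_k$ it is at most $2\sigma N_{k-2}^\alpha\log N_k$, and when $k\geq1$ the lower bound \eqref{lower} for $Y_{k-1}$ improves this to
\[
2\sigma N_{k-2}^\alpha\log N_k-e^{-1}2^{-k}N_{k-1}^\alpha.
\]
This is negative for all large $k$, by \eqref{growth} and $b>1$. All the brackets are therefore at most some $M_\sigma\geq0$ independent of $k$, $K$ and $t$. Hence $W\leq e^{M_\sigma}$ on $[0,1]$. The claim follows, since $w_k(t)\geq N_k^{2\sigma}$ for $t\geq h_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inviscid}]
We have $|Y_k|\leq1$ and $|Y_k'|\leq2N_k^\alpha$, uniformly in $K$. By the Arzel\`a--Ascoli theorem and a diagonal argument, every component converges uniformly on $[0,1]$ along a subsequence $K\to\infty$. The limit, again called $Y$, satisfies the integrated form of \eqref{reversed} for every $k\geq0$. It also inherits \eqref{lower} and the bounds of Proposition~\ref{smoothing}.

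Let $0<\delta<1$. As $h_k\leq\delta$ for all but finitely many $k$, the limit is bounded in every $\mathcal C^\sigma$ on $[\delta,1]$. Boundedness in $\mathcal C^{\sigma+1}$ and continuity of each component give continuity in $\mathcal C^\sigma$. Thus $X(t)=Y(1-t)$ is a smooth solution of \eqref{model} on $[0,1)$ with $\nu=0$ and $f=0$. Its initial data are positive by \eqref{lower}. Finally, $X_k(t)\to2^{-k-1}$ as $t\uparrow1$, so \eqref{growth} gives
\[
\liminf_{t\uparrow1}\|X(t)\|_s\geq\sup_{k\geq0}2^{-k-1}N_k^s=\infty\qquad\text{for every }s>0.\qedhere
\]
\end{proof}

\subsection{Viscous blow-up}\label{viscous_sec}

Since $1<b<\alpha/2$, we can fix $\theta$ with
\[
\max\{2b,\alpha/b\}<\theta<\alpha.
\]
Define time scales, seed sizes and target energies by
\[
\tau_k=N_k^{-\theta},\qquad \varepsilon_k=N_k^{-k},\qquad E_k=\tfrac12+2^{-k}.
\]
The products $\tau_kN_{k+1}^2$ and $\tau_kN_{k-1}^\alpha$ are fixed negative powers of $N_k$, while $\tau_kN_k^\alpha$ is a fixed positive power. By \eqref{growth}, we can therefore choose $m\geq2$ so that $\sum_{k\geq m}\varepsilon_k\leq\frac18$ and, for all $k\geq m$,
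\begin{align}
4\tau_k\big(\nu N_{k+1}^2+N_{k-1}^\alpha\big)&\leq2^{-k-2},\label{loss}\\
\tau_k\big(2^{-k}N_k^\alpha-\nu N_{k+1}^2\big)&>k\log N_k=\log(1/\varepsilon_k).\label{gain}
\end{align}
Fix also a nonnegative $\phi\in C_c^\infty((0,1))$ with $\int\phi=1$. We say that a sequence $X$ is \emph{at stage $k$} if
\[
X_k=\sqrt{E_k},\qquad X_j=0\ \text{ for all }j>k,\qquad \|X\|_{\ell^2}\leq1-\sum_{j\geq k}\varepsilon_j.
\]

\begin{proposition}[One transfer]\label{transfer}
Let $k\geq m$, and let $X(t_k)$ be at stage $k$. Solve \eqref{model} for $t\geq t_k$ with the force whose only nonzero component is
\begin{equation}\label{pulse}
f_{k+1}(t)=\varepsilon_kN_k^\alpha\,\phi\big(N_k^\alpha(t-t_k)\big).
\end{equation}
Then $X(t_{k+1})$ is at stage $k+1$ for some $t_{k+1}\in(t_k+N_k^{-\alpha},\,t_k+2\tau_k]$. Moreover, $X_k^2+X_{k+1}^2\geq\frac12$ on $[t_k,t_{k+1}]$.
\end{proposition}

\begin{proof}
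We may take $t_k=0$. The pulse has integral $\varepsilon_k$ and is supported in $[0,N_k^{-\alpha}]\subset[0,\tau_k]$. The modes above $k+1$ stay zero, and \eqref{energy} gives
\[
\|X(t)\|_{\ell^2}\leq1-\sum_{j\geq k+1}\varepsilon_j\leq1\qquad(t\geq0).
\]
So the solution is at stage $k+1$ whenever $X_{k+1}=\sqrt{E_{k+1}}$.

The equation for the top mode is linear in that mode, and its solution is
\begin{equation}\label{duhamel}
X_{k+1}(t)=\int_0^tf_{k+1}(r)\exp\Big(\int_r^t\big(N_k^\alpha X_k(r')-\nu N_{k+1}^2\big)\,dr'\Big)\,dr\geq0.
\end{equation}
In the energy of the top two modes, their mutual interaction cancels:
\begin{align*}
\tfrac12\big(X_k^2+X_{k+1}^2\big)'
&=-\nu N_k^2X_k^2-\nu N_{k+1}^2X_{k+1}^2+N_{k-1}^\alpha X_{k-1}X_k^2+f_{k+1}X_{k+1}\\
&\geq-\big(\nu N_{k+1}^2+N_{k-1}^\alpha\big).
\end{align*}
Hence, by \eqref{loss},
\begin{equation}\label{pair}
X_k^2+X_{k+1}^2\geq E_k-2^{-k-2}=E_{k+1}+2^{-k-2}\qquad\text{on }[0,2\tau_k].
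\end{equation}

Suppose that $X_{k+1}<\sqrt{E_{k+1}}$ throughout $[0,2\tau_k]$. Then \eqref{pair} gives $X_k^2\geq2^{-k-2}\geq4^{-k}$ on this interval. As $X_k$ is continuous and starts positive, $X_k\geq2^{-k}$ there. Now \eqref{duhamel} and \eqref{gain} yield
\[
X_{k+1}(2\tau_k)\geq\varepsilon_k\exp\Big(\tau_k\big(2^{-k}N_k^\alpha-\nu N_{k+1}^2\big)\Big)>1,
\]
a contradiction. Thus $X_{k+1}$, which starts from zero, equals $\sqrt{E_{k+1}}$ at some time $t_{k+1}\leq2\tau_k$.

For $t\leq N_k^{-\alpha}$, formula \eqref{duhamel} and $X_k\leq1$ give $X_{k+1}\leq e\,\varepsilon_k<\frac12<\sqrt{E_{k+1}}$. Hence $t_{k+1}>N_k^{-\alpha}$. The last assertion of the proposition follows from \eqref{pair}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{viscous}]
Start at $t_m=0$ with $X_m=\sqrt{E_m}$ and all other modes zero. This sequence is at stage $m$, since $\sqrt{E_m}\leq\sqrt{3/4}<\frac78$. Applying Proposition~\ref{transfer} repeatedly produces times
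\[
t_k\uparrow T\leq2\sum_{k\geq m}\tau_k<\infty.
\]
Define $f_{k+1}$ on $[0,\infty)$ by \eqref{pulse} for each $k\geq m$, and set $f_0=\dots=f_m=0$. For every $s>0$ and integer $n\geq0$,
\[
N_{k+1}^s\sup_t|\partial_t^nf_{k+1}|=\|\phi^{(n)}\|_{L^\infty}\,N_k^{bs+(n+1)\alpha-k},
\]
which is summable in $k$. Therefore $f\in C_t^\infty([0,\infty);\mathcal C^\infty)$.

Each $f_{k+1}$ is supported in $(t_k,t_{k+1})$. Consequently $f$ vanishes for $t\geq T$, and the pieces given by the proposition join into a solution $X$ on $[0,T)$ with force $f$. On each $[0,t_k]$ it solves a finite system with a smooth right-hand side, so $X\in C_t^\infty([0,T);\mathcal C^\infty)$. On $[t_k,t_{k+1}]$ we have $\max\{|X_k|,|X_{k+1}|\}\geq\frac12$, and so $\|X(t)\|_s\geq\frac12N_k^s$. Thus $\|X(t)\|_s\to\infty$ as $t\uparrow T$, for every $s>0$.

It remains to attain the prescribed data $X^0\in\mathcal C^\infty$. Take $\chi\in C_c^\infty([0,T))$ with $\chi(0)=1$, and on $[0,T)$ set
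\[
\widetilde X(t)=X(t)+\chi(t)\big(X^0-X(0)\big),\qquad \widetilde f=\widetilde X'-F(\widetilde X).
\]
By \S\ref{properties}, both belong to $C_t^\infty([0,T);\mathcal C^\infty)$. Near $T$ they coincide with $X$ and $f$, so the extension of $\widetilde f$ by zero belongs to $C_t^\infty([0,\infty);\mathcal C^\infty)$. The smooth solution with data $X^0$ and force $\widetilde f$ is $\widetilde X$. It has $T_*=T$ and satisfies \eqref{blowup}.
\end{proof}

\section{Scope of the method and the PDE setting}\label{scope}

The viscous solution constructed here differs from the one in~\cite{Pal}. Palasek's solution stays positive in every mode and converges in $\ell^2$ to a power-law profile. Neither property is part of the statement of his theorem, and we claim neither. In our solution, Proposition~\ref{transfer} shows instead that a fixed amount of energy travels to infinite frequency as $t\uparrow T_*$. Such an escape of energy was obtained in \cite[Corollary~1.8]{CDP} for the inviscid model with geometric frequencies and data of limited regularity. Here it occurs with viscosity, smooth data and a smooth force.

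The viscous proof needs no information about the modes left behind by the cascade, apart from the energy bound \eqref{energy}. It does rely on the modes ahead of the cascade being exactly zero. In a fluid, the highest active scale generally produces further frequencies, which would have to be corrected or absorbed into the force. The present argument does not address that difficulty, and we draw no conclusion about the Euler or Navier--Stokes equations themselves.

\end{document}
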